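\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ex}{Ex}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}

\title[Proper extensions of restriction semigroups]{A short proof of the structure theorem for proper extensions of restriction semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dokuchaev, Khrypchenko and Kudryavtseva that the proper extensions of a two-sided restriction semigroup $S$ are, up to isomorphism, the partial action products of semilattices by $S$. We embed the product into the direct product of a symmetric inverse monoid and $S$, so that no axiom has to be verified, and we describe all morphisms into it over $S$. This description yields both the decomposition theorem and its categorical form, including the two equivalences, the reflection, the coreflection and the adjunctions.
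\end{abstract}

\maketitle

\section{Introduction}

A partial bijection has a domain and a range, and the identity maps of these sets are again partial bijections. Two-sided restriction semigroups, called restriction semigroups below, carry two unary operations $^*$ and $^+$ modelled on these assignments, but have no inversion. They include all inverse semigroups and all monoids; see \cite{H} for a survey.

McAlister's description of $E$-unitary inverse semigroups \cite{McA} can be phrased in terms of partial actions of groups on semilattices \cite{PR,KL}. It has been extended in two directions. Cornock and Gould \cite{CG} replaced the group by a monoid and described proper restriction semigroups; for other treatments of this case see \cite{Jones,Kud15,KLaan,Kud25}. O'Carroll \cite{OC} replaced the group by an inverse semigroup and described idempotent pure extensions. His theorem was put in categorical form by Lawson \cite{Lawson} and in terms of partial actions by Khrypchenko \cite{Kh}.

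Dokuchaev, Khrypchenko and Kudryavtseva \cite{DKK} united the two directions. They constructed a proper extension $Y\rtimes^q_\varphi S$ from a partial action of an arbitrary restriction semigroup $S$ on a semilattice $Y$, and showed that every proper extension of $S$ arises in this way, from either of two canonical partial actions \cite[Theorem 4.13]{DKK}. They also showed that the canonical partial actions give a reflective and a coreflective subcategory of the category of partial actions, which are isomorphic to each other and equivalent to the category of proper extensions \cite[Theorems 6.2 and 6.9, Corollary 6.10]{DKK}. Theirs is the only proof we know of in this generality. It verifies associativity and the axioms for $^*$ and $^+$ in coordinates. Separate calculations then treat compatibility in the product, the decomposition map, the functoriality of the product, and the recovery of a partial action from its product.

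In this paper we prove the same theorems, under the same hypotheses, without most of these calculations. We regard an equality $\varphi_s(x)=y$ as an arrow from $x$ to $y$ with label $s$, and call the arrow \emph{exact} if $q(x)=s^*$ and $q(y)=s^+$. Every arrow becomes exact when its label is suitably lowered. With this observation the proof rests on three points.
\begin{enumerate}
\item The exact arrows form a subalgebra of $\cI(Y)\times S$, and this subalgebra is the partial action product. The axioms are inherited, and properness is immediate.
\item A morphism into the product over $S$ amounts to a morphism of semilattices that produces exact arrows. This one statement gives both the decomposition map and the functoriality of the product.
\item If the source is a canonical partial action of one kind, or the target is one of the other kind, then a semilattice morphism that preserves exact arrows preserves all arrows. The categorical theorems are formal consequences.
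\end{enumerate}

The theorems and the objects they concern are those of \cite{DKK}, and several of our tools also have precedents. The closest is the work of Jones \cite{Jones}, who treats the case where $S$ is a monoid by calculating inside a direct product, precisely in order to obtain associativity and the other properties without further work. The device goes back at least to the covers of McAlister and Reilly \cite{MR}. Point (1) adapts it to an arbitrary $S$. The rule $t^*\mapsto t^+$ of Subsection \ref{subs:underlying} also occurs in \cite[Section 2]{Jones}, where it comes from the Munn representation and the monoid of permissible sets; we need neither. Labelled arrows serve as coordinates, with labels in a monoid, in the work of Kudryavtseva and Laan \cite{KLaan}. Our contribution is the reduction to exact arrows over an arbitrary $S$, and its use in points (2) and (3).

The paper is arranged as follows. Section \ref{s:prelim} recalls the elementary rules of calculation in restriction semigroups, which are all that we assume. Section \ref{s:arrows} introduces exact arrows. In Section \ref{s:structure} we construct the product and prove the structure theorem, Theorem \ref{th:main}. Section \ref{s:cat} contains its categorical form, Theorems \ref{th:reflect} and \ref{th:equiv}. The special classes of premorphisms and extensions that are also studied in \cite{DKK} are not considered here.

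\section{Preliminaries}\label{s:prelim}

A \emph{restriction semigroup} is a semigroup $S$ with unary operations $^*$ and $^+$ that satisfy the identities
$$
x^+x=x,\quad x^+y^+=y^+x^+,\quad (x^+y)^+=x^+y^+,\quad (xy)^+x=xy^+,\quad (x^+)^*=x^+
$$
and their duals, obtained by reversing products and interchanging $^*$ with $^+$. Morphisms and subalgebras are taken with respect to all three operations. Since the definition is by identities, direct products and subalgebras of restriction semigroups are restriction semigroups.

We use the following standard consequences of the identities; see, for instance, \cite[Section 2]{Jones}. The set $P(S)=\{s^*\colon s\in S\}=\{s^+\colon s\in S\}$ of \emph{projections} is a semilattice under multiplication, and both unary operations fix it pointwise. For $s,t\in S$ and $e\in P(S)$,
\begin{equation}\label{eq:rules}
(se)^*=s^*e,\quad (es)^+=es^+,\quad (st)^*=(s^*t)^*,\quad (st)^+=(st^+)^+.
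\end{equation}
Since $se=(se)^+s$ and $es=s(es)^*$, the four conditions
\begin{equation}\label{eq:order}
r\in sP(S),\qquad r=r^+s,\qquad r\in P(S)s,\qquad r=sr^*
\end{equation}
are equivalent. They define the \emph{natural partial order} $r\leq s$, which is preserved by the three operations and by morphisms.

Elements $r,t$ are \emph{compatible}, written $r\sim t$, if $rt^*=tr^*$ and $t^+r=r^+t$. Two elements with a common upper bound $s$ are compatible, since $rt^*=sr^*t^*=tr^*$ and dually.

For a subset $B$ of a poset, $B^\downarrow$ is the order ideal generated by $B$, and $b^\downarrow=\{b\}^\downarrow$. For $B\subseteq S$ we put $B^*=\{b^*\colon b\in B\}$ and $B^+=\{b^+\colon b\in B\}$.

The partial bijections of a set $Y$, composed from right to left, form a restriction semigroup $\cI(Y)$ with $\theta^*=\id_{\dom\theta}$ and $\theta^+=\id_{\ran\theta}$. Here $\theta\leq\theta'$ means that $\theta$ is a restriction of $\theta'$.

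From now on $S$ is a fixed restriction semigroup.

\section{Premorphisms and their exact arrows}\label{s:arrows}

\subsection{Admissible triples}
We keep the names of the conditions in \cite{DKK}. A map $\varphi\colon S\to\cI(Y)$, $s\mapsto\varphi_s$, is a \emph{premorphism}, or a \emph{partial action} of $S$ on $Y$, if for all $s,t\in S$
$$
\text{(PM1) }\ \varphi_s\varphi_t\leq\varphi_{st},\qquad
\text{(PM2) }\ (\varphi_s)^*\leq\varphi_{s^*},\qquad
\text{(PM3) }\ (\varphi_s)^+\leq\varphi_{s^+}.
$$
By (PM2), if $e\in P(S)$ then $\varphi_e$ fixes every point of its domain.

\begin{definition}
Let $Y$ be a semilattice, $q\colon Y\to P(S)$ a morphism of semilattices and $\varphi\colon S\to\cI(Y)$ a premorphism. Put
$$
D_s(\varphi)=\dom\varphi_s\cap q^{-1}(s^*).
$$
We call the triple $(\varphi,q,Y)$ \emph{admissible} if, for all $s\in S$ and $e\in P(S)$:
\begin{enumerate}
\item[(A1)] $\dom\varphi_s$ and $\ran\varphi_s$ are order ideals of $Y$;
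\item[(A2)] $\varphi_s$ is an order isomorphism between them;
\item[(A3)] $(q^{-1}(e))^\downarrow\subseteq\dom\varphi_e\subseteq q^{-1}(e^\downarrow)$;
\item[(A4)] $D_s(\varphi)\neq\varnothing$.
\end{enumerate}
The two kinds of canonical partial actions are singled out by the further conditions
\begin{enumerate}
\item[(A3a)] $\dom\varphi_s=\bigcup_{r\leq s}D_r(\varphi)$ for all $s\in S$;
\item[(A3b)] $\dom\varphi_s=D_s(\varphi)^\downarrow$ for all $s\in S$.
\end{enumerate}
\end{definition}

\subsection{Exact arrows}
Let $(\varphi,q,Y)$ be admissible.

\begin{definition}
An \emph{arrow} of $\varphi$ with \emph{source} $x$, \emph{label} $s$ and \emph{target} $y$ is a triple $(y,s,x)$ such that $x\in\dom\varphi_s$ and $\varphi_s(x)=y$. It is \emph{exact} if $q(x)=s^*$ and $q(y)=s^+$.
\end{definition}

The next lemma recasts \cite[Lemma 4.5]{DKK}, whose prototype is \cite[Lemma 2]{OC}, as a statement about lowering labels.

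\begin{lemma}\label{lem:exact}
Let $(y,s,x)$ be an arrow of $\varphi$.
\begin{enumerate}
\item There is an exact arrow $(y,r,x)$ with $r\leq s$, and $r=sq(x)=q(y)s$. In particular, $q(y)=(sq(x))^+$.
\item If $q(x)=s^*$ or $q(y)=s^+$, then $(y,s,x)$ is exact.
\item If $t\leq s$ and $x\in\dom\varphi_t$, then $\varphi_t(x)=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (PM2), (PM3) and the second inclusion in (A3), every arrow $(y',t,x')$ satisfies
\begin{equation}\label{eq:bound}
q(x')\leq t^*\quad\text{and}\quad q(y')\leq t^+.
\end{equation}

(1) Put $r=q(y)sq(x)\leq s$. By the first inclusion in (A3), $\varphi_{q(x)}$ fixes $x$ and $\varphi_{q(y)}$ fixes $y$, so $(y,r,x)$ is an arrow by (PM1). We have $r^*\leq q(x)$ and $r^+\leq q(y)$ by \eqref{eq:rules}, and the opposite inequalities by \eqref{eq:bound}. So the arrow is exact, and \eqref{eq:order} gives $r=sq(x)=q(y)s$.

(2) Either assumption gives $r=s$ in (1).

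(3) By \eqref{eq:bound}, $tq(x)=st^*q(x)=sq(x)=r$. Part (1), applied to the arrow $(\varphi_t(x),t,x)$, now gives $\varphi_t(x)=\varphi_r(x)=y$.
\end{proof}

By part (2), $D_s(\varphi)$ is the set of sources of the exact arrows with label $s$.

\section{The structure theorem}\label{s:structure}

\subsection{Proper morphisms}
A morphism $\psi\colon T\to S$ of restriction semigroups is \emph{proper}, or a \emph{proper extension} of $S$, if it is surjective and $\psi(t)=\psi(u)$ implies $t\sim u$.

\begin{lemma}\label{lem:order}
Let $\psi\colon T\to S$ be proper, $s\in S$ and $t,u\in\psi^{-1}(s^\downarrow)$. Then
$$
t^*\leq u^*\iff t\leq u\iff t^+\leq u^+.
$$
\end{lemma}

\begin{proof}
Suppose that $t^*\leq u^*$ and put $v=ut^*$. Then $v^*=t^*$ and $\psi(v)\leq s$, so $\psi(v)=s\psi(t^*)=\psi(t)$ by \eqref{eq:order}. Hence $t\sim v$, and $t=tv^*=vt^*=v\leq u$. The converse holds because $^*$ preserves the order. The second equivalence is dual.
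\end{proof}

\subsection{The partial action product as a subalgebra}
Let $(\varphi,q,Y)$ be admissible. Its \emph{partial action product} is the set
$$
Y\rtimes^q_\varphi S=\{(y,s)\in Y\times S\colon y\in\ran\varphi_s,\ q(y)=s^+\}
$$
with the operations
\begin{equation}\label{eq:operations}
\begin{gathered}
(y,s)(z,t)=\bigl(\varphi_s(\varphi_s^{-1}(y)\wedge z),\,st\bigr),\\
(y,s)^*=(\varphi_s^{-1}(y),s^*),\qquad (y,s)^+=(y,s^+).
\end{gathered}
\end{equation}
We define $\Psi\colon Y\rtimes^q_\varphi S\to S$ by $\Psi(y,s)=s$.

\begin{proposition}\label{prop:product}
The operations \eqref{eq:operations} are well defined and make $Y\rtimes^q_\varphi S$ a restriction semigroup. The map $y\mapsto(y,q(y))$ is an isomorphism of $Y$ onto its semilattice of projections, and $\Psi$ is a proper morphism.
\end{proposition}

\begin{proof}
By (A1) and (A2), $\varphi_s$ maps $x^\downarrow$ onto $\varphi_s(x)^\downarrow$ for each $x\in\dom\varphi_s$. For $y\in\ran\varphi_s$, let $\varphi_s^y$ be the restriction of $\varphi_s$ whose range is $y^\downarrow$. Consider the injective map
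$$
\iota\colon Y\rtimes^q_\varphi S\to\cI(Y)\times S,\qquad \iota(y,s)=(\varphi_s^y,s).
$$

Let $(y,s),(z,t)\in Y\rtimes^q_\varphi S$, and put $x=\varphi_s^{-1}(y)$ and $w=\varphi_s(x\wedge z)$. The composite $\varphi_s^y\varphi_t^z$ is a restriction of $\varphi_{st}$ by (PM1), and its range is $\varphi_s(x^\downarrow\cap z^\downarrow)=w^\downarrow$. So $w\in\ran\varphi_{st}$ and the composite is $\varphi_{st}^w$. Parts (2) and (1) of Lemma \ref{lem:exact} give $q(x)=s^*$ and
$$
q(w)=(sq(x\wedge z))^+=(ss^*t^+)^+=(st)^+.
$$
Thus $(w,st)\in Y\rtimes^q_\varphi S$ and $\iota(y,s)\iota(z,t)=\iota(w,st)$.

For every $v\in Y$, condition (A3) shows that $(v,q(v))\in Y\rtimes^q_\varphi S$, and $\iota(v,q(v))=(\id_{v^\downarrow},q(v))$. Taking $v=x$ and $v=y$, we get $\iota(y,s)^*=\iota(x,s^*)$ and $\iota(y,s)^+=\iota(y,s^+)$.

Therefore the operations are well defined and $\iota$ is an isomorphism onto a subalgebra of $\cI(Y)\times S$. In particular, $Y\rtimes^q_\varphi S$ is a restriction semigroup. By \eqref{eq:operations}, its projections are the pairs $(v,q(v))$, they multiply as in $Y$, and $\Psi$ is a morphism. It is surjective by (A4) and Lemma \ref{lem:exact}(2). Finally, $\iota(y,s)$ and $\iota(y',s)$ have the common upper bound $(\varphi_s,s)$ in $\cI(Y)\times S$, so they are compatible. As $\iota$ is an embedding, $(y,s)\sim(y',s)$.
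\end{proof}

Henceforth we identify $y\in Y$ with the projection $(y,q(y))$. Then $q$ is the restriction of $\Psi$ to $Y$, and by Lemma \ref{lem:exact}(2) the map
\begin{equation}\label{eq:arrows}
a\mapsto(a^+,\Psi(a),a^*)
\end{equation}
is a bijection from $Y\rtimes^q_\varphi S$ onto the set of exact arrows of $\varphi$. This leads to a description of the morphisms into the product.

\begin{lemma}\label{lem:morphisms}
Let $\psi\colon T\to S$ be a morphism of restriction semigroups. Restriction to $P(T)$ is a bijection from the set of morphisms $\gamma\colon T\to Y\rtimes^q_\varphi S$ with $\Psi\gamma=\psi$ onto the set of semilattice morphisms $f\colon P(T)\to Y$ such that
\begin{equation}\label{eq:condition}
(f(t^+),\psi(t),f(t^*))\ \text{ is an exact arrow of $\varphi$ for every $t\in T$.}
\end{equation}
The morphism corresponding to $f$ is $\gamma(t)=(f(t^+),\psi(t))$.
\end{lemma}

\begin{proof}
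If $\gamma$ restricts to $f$, then \eqref{eq:arrows} takes $\gamma(t)$ to the triple in \eqref{eq:condition}. So $f$ satisfies \eqref{eq:condition} and $\gamma(t)=(f(t^+),\psi(t))$.

Conversely, let $f$ satisfy \eqref{eq:condition} and define $\gamma$ by this formula. By \eqref{eq:condition}, $\gamma$ takes values in $Y\rtimes^q_\varphi S$, extends $f$, and satisfies $\gamma(t)^+=f(t^+)$ and $\gamma(t)^*=f(t^*)$. Hence it preserves the unary operations. Let $t,u\in T$. Both $\gamma(t)\gamma(u)$ and $\gamma(tu)$ have second coordinate $\psi(tu)$. The first coordinate of $\gamma(t)\gamma(u)$ is $\varphi_{\psi(t)}(f(t^*u^+))$. That of $\gamma(tu)$ is
$$
f((tu)^+)=\varphi_{\psi(tu^+)}(f(t^*u^+)),
$$
by \eqref{eq:rules} and condition \eqref{eq:condition} for the element $tu^+$. Since $\psi(tu^+)\leq\psi(t)$, the two agree by Lemma \ref{lem:exact}(3).
\end{proof}

\subsection{The premorphisms attached to a proper extension}\label{subs:underlying}
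Let $\psi\colon T\to S$ be proper and put $p=\psi|_{P(T)}$. For $s\in S$ we define partial maps of $P(T)$ by
\begin{align*}
\widehat\psi_s&\colon t^*\mapsto t^+\quad\text{for } t\in\psi^{-1}(s^\downarrow),\\
\widetilde\psi_s&\colon t^*\mapsto t^+\quad\text{for } t\in(\psi^{-1}(s))^\downarrow.
\end{align*}
Replacing $t$ by $te$ shows that each rule sends a projection $e\leq t^*$ to $(te)^+$. So $\widehat\psi$ and $\widetilde\psi$ are the upper and the lower underlying premorphism of \cite{DKK}.

\begin{proposition}\label{prop:underlying}
The triples $(\widehat\psi,p,P(T))$ and $(\widetilde\psi,p,P(T))$ are well defined and admissible. The first satisfies {\rm (A3a)} and the second {\rm (A3b)}. For each of them, the exact arrows are precisely the triples $(t^+,\psi(t),t^*)$ with $t\in T$.
\end{proposition}

\begin{proof}
Let $\varphi$ be $\widehat\psi$ or $\widetilde\psi$, and accordingly let $B_s$ be $\psi^{-1}(s^\downarrow)$ or $(\psi^{-1}(s))^\downarrow$. Since $\psi$ and the operations preserve the order, in both cases the sets $B_s$ are order ideals and
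$$
\psi^{-1}(s)\subseteq B_s\subseteq\psi^{-1}(s^\downarrow),\qquad B_sB_r\subseteq B_{sr},\qquad B_s^*\subseteq B_{s^*},\qquad B_s^+\subseteq B_{s^+}.
$$
By Lemma \ref{lem:order}, the maps $^*\colon B_s\to B_s^*$ and $^+\colon B_s\to B_s^+$ are order isomorphisms. Hence $\varphi_s\colon B_s^*\to B_s^+$ is a well-defined order isomorphism. Its domain is an order ideal because $e\leq t^*$ implies $e=(te)^*$, and dually so is its range. This proves (A1) and (A2).

If $t\in B_s$, $u\in B_r$ and $t^*=u^+$, then $tu\in B_{sr}$, and $(tu)^*=u^*$ and $(tu)^+=t^+$ by \eqref{eq:rules}. This is (PM1). The inclusions $B_s^*\subseteq B_{s^*}$ and $B_s^+\subseteq B_{s^+}$ give (PM2) and (PM3). For $e\in P(S)$ we have $p^{-1}(e)\subseteq B_e^*\subseteq p^{-1}(e^\downarrow)$, which together with (A1) gives (A3).

For $t\in B_s$ we have $\psi(t)=sp(t^*)$, so $p(t^*)=s^*$ if and only if $\psi(t)=s$. Hence the exact arrows are as stated, and $D_s(\varphi)=(\psi^{-1}(s))^*$. This set is non-empty since $\psi$ is surjective, which proves (A4). Finally, $B_s^*$ equals $\bigcup_{r\leq s}(\psi^{-1}(r))^*$ in the first case and $((\psi^{-1}(s))^*)^\downarrow$ in the second. These equalities are (A3a) and (A3b).
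\end{proof}

\subsection{The decomposition}

\begin{theorem}\label{th:main}
Let $\psi\colon T\to S$ be a proper morphism of restriction semigroups and $p=\psi|_{P(T)}$. Then $\eta_\psi(t)=(t^+,\psi(t))$ defines an isomorphism
$$
\eta_\psi\colon\ T\ \longrightarrow\ P(T)\rtimes^p_{\widehat\psi}S\ =\ P(T)\rtimes^p_{\widetilde\psi}S
$$
with $\Psi\eta_\psi=\psi$. Consequently, the proper extensions of $S$ are, up to isomorphism, precisely the partial action products of admissible triples.
\end{theorem}

\begin{proof}
Take either of the two triples of Proposition \ref{prop:underlying}. The description of its exact arrows shows that $f=\id_{P(T)}$ satisfies \eqref{eq:condition}, so $\eta_\psi$ is a morphism by Lemma \ref{lem:morphisms}. The same description shows that $\eta_\psi$ is surjective, and it is injective by Lemma \ref{lem:order}. As one map is an isomorphism onto both products, they coincide as algebras. The last assertion follows with Proposition \ref{prop:product}.
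\end{proof}

\begin{remark}
Let $S$ be a monoid, with $s^*=s^+=1$ for all $s$. Then every arrow is exact, $\widehat\psi=\widetilde\psi$, and Theorem \ref{th:main} is the theorem of Cornock and Gould \cite{CG} in the form given in \cite{Kud15}. In this case Lemma \ref{lem:exact} is trivial, and the embedding $\iota$ is essentially that of Jones \cite{Jones}.
\end{remark}

\section{The categorical form of the structure theorem}\label{s:cat}

\subsection{The categories and their morphisms}
The objects of the category $\cP(S)$ are the proper morphisms onto $S$. A morphism from $\psi\colon T\to S$ to $\psi'\colon T'\to S$ is a morphism $\gamma\colon T\to T'$ with $\psi'\gamma=\psi$.

The objects of the category $\cA(S)$ are the admissible triples. We abbreviate $(\alpha,p,X)$ to $\alpha$ and $(\beta,q,Y)$ to $\beta$. A morphism $\alpha\to\beta$ is a semilattice morphism $f\colon X\to Y$ such that
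\begin{enumerate}
\item[(M1)] $qf=p$;
\item[(M2)] if $(y,s,x)$ is an arrow of $\alpha$, then $(f(y),s,f(x))$ is an arrow of $\beta$.
\end{enumerate}
Conditions (A3a) and (A3b) define full subcategories $\widehat\cA(S)$ and $\widetilde\cA(S)$, respectively.

Let $U\alpha$ be the proper morphism $\Psi\colon X\rtimes^p_\alpha S\to S$. Let $\Ex(\alpha,\beta)$ be the set of semilattice morphisms $f\colon X\to Y$ such that $(f(y),s,f(x))$ is an exact arrow of $\beta$ whenever $(y,s,x)$ is an exact arrow of $\alpha$. In view of \eqref{eq:arrows}, Lemma \ref{lem:morphisms} with $\psi=U\alpha$ says that restriction to projections is a bijection
\begin{equation}\label{eq:hom}
\Hom(U\alpha,U\beta)\longrightarrow\Ex(\alpha,\beta).
\end{equation}
By (M1) and (M2), $\Hom(\alpha,\beta)\subseteq\Ex(\alpha,\beta)$. So every morphism $f\colon\alpha\to\beta$ extends uniquely to a morphism $Uf\colon U\alpha\to U\beta$, namely $(y,s)\mapsto(f(y),s)$. By uniqueness, $U\colon\cA(S)\to\cP(S)$ is a functor.

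\begin{proposition}\label{prop:full}
If $\alpha$ satisfies {\rm (A3b)} or $\beta$ satisfies {\rm (A3a)}, then $\Hom(\alpha,\beta)=\Ex(\alpha,\beta)$. Hence $U\colon\Hom(\alpha,\beta)\to\Hom(U\alpha,U\beta)$ is a bijection.
\end{proposition}

\begin{proof}
Let $f\in\Ex(\alpha,\beta)$. Applying $f$ to the exact arrows $(x,p(x),x)$ gives (M1). Let $(y,s,x)$ be any arrow of $\alpha$. By Lemma \ref{lem:exact}(1) there is an exact arrow $(y,r,x)$ with $r\leq s$, and then $(f(y),r,f(x))$ is an exact arrow of $\beta$. By Lemma \ref{lem:exact}(3), condition (M2) will follow once we know that $f(x)\in\dom\beta_s$.

If $\beta$ satisfies (A3a), then $f(x)\in D_r(\beta)\subseteq\dom\beta_s$. If $\alpha$ satisfies (A3b), then $x\leq x'$ for some $x'\in D_s(\alpha)$. Thus $f(x)\leq f(x')\in D_s(\beta)$, and $f(x)\in\dom\beta_s$ by (A1).
\end{proof}

We now define the remaining functors. For a proper morphism $\psi\colon T\to S$, let $\widehat G\psi$ and $\widetilde G\psi$ be the two triples of Proposition \ref{prop:underlying}. Theorem \ref{th:main} provides an isomorphism
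$$
\eta_\psi\colon\psi\to U\widehat G\psi=U\widetilde G\psi
$$
which is the identity on projections. For a morphism $\gamma\colon\psi\to\psi'$, put $\widehat G\gamma=\widetilde G\gamma=\gamma|_{P(T)}$. This is also the restriction of $\eta_{\psi'}\gamma\eta_\psi^{-1}$ to projections. By \eqref{eq:hom} and Proposition \ref{prop:full}, it is therefore a morphism both $\widehat G\psi\to\widehat G\psi'$ and $\widetilde G\psi\to\widetilde G\psi'$, and $U$ sends it to $\eta_{\psi'}\gamma\eta_\psi^{-1}$. Thus
$$
\widehat G\colon\cP(S)\to\widehat\cA(S)\quad\text{and}\quad\widetilde G\colon\cP(S)\to\widetilde\cA(S)
$$
are functors, and $\eta$ is a natural isomorphism.

Finally, let $\widehat F=\widehat GU$ and $\widetilde F=\widetilde GU$, where, as before, $P(X\rtimes^p_\alpha S)$ is identified with $X$. By \eqref{eq:arrows} and Proposition \ref{prop:underlying},
\begin{equation}\label{eq:same}
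\text{$\alpha$, $\widehat F\alpha$ and $\widetilde F\alpha$ have the same $X$, the same $p$ and the same exact arrows.}
\end{equation}
On morphisms, $\widehat Ff=\widetilde Ff=f$.

\subsection{Adjunctions and equivalences}

\begin{theorem}\label{th:reflect}
Let $S$ be a restriction semigroup.
\begin{enumerate}
\item The subcategory $\widehat\cA(S)$ is reflective in $\cA(S)$, with reflector $\widehat F$.
\item The subcategory $\widetilde\cA(S)$ is coreflective in $\cA(S)$, with coreflector $\widetilde F$.
\item The functor $\widehat F$ is the identity on $\widehat\cA(S)$, and $\widetilde F$ is the identity on $\widetilde\cA(S)$. The restrictions $\widetilde F\colon\widehat\cA(S)\to\widetilde\cA(S)$ and $\widehat F\colon\widetilde\cA(S)\to\widehat\cA(S)$ are mutually inverse isomorphisms of categories.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $\alpha$ in $\cA(S)$ and $\beta$ in $\widehat\cA(S)$, Proposition \ref{prop:full} and \eqref{eq:same} give
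$$
\Hom(\widehat F\alpha,\beta)=\Ex(\widehat F\alpha,\beta)=\Ex(\alpha,\beta)=\Hom(\alpha,\beta).
$$
This equality of sets of maps is natural, because $\widehat F$ does not change maps.

(2) In the same way, $\Hom(\beta,\widetilde F\alpha)=\Ex(\beta,\alpha)=\Hom(\beta,\alpha)$ for $\beta$ in $\widetilde\cA(S)$.

(3) Suppose that two objects of $\widehat\cA(S)$ have the same semilattice and the same exact arrows. By Proposition \ref{prop:full} the identity map is a morphism between them in both directions, so they are equal by (M1) and (M2). By \eqref{eq:same}, both $\widehat F$ and $\widehat F\widetilde F$ are therefore the identity on $\widehat\cA(S)$. The same argument applies to $\widetilde F$ and $\widetilde F\widehat F$ on $\widetilde\cA(S)$.
\end{proof}

\begin{remark}
The functors $\widehat F$ and $\widetilde F$ are the functors of extension and restriction of domains from \cite{DKK}, that is,
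$$
(\widehat F\alpha)_s=\bigcup_{r\leq s}\alpha_r,\qquad (\widetilde F\alpha)_s=\alpha_s|_{D_s(\alpha)^\downarrow}.
$$
Indeed, $(\widehat F\alpha)_s$ sends $x$ to $y$ if and only if $\alpha$ has an exact arrow $(y,r,x)$ with $r\leq s$, and by Lemma \ref{lem:exact}(1) the word `exact' may be dropped. The second formula follows from (A3b) and \eqref{eq:same}, since $\id_X$ is a morphism $\widetilde F\alpha\to\alpha$.
\end{remark}

\begin{theorem}\label{th:equiv}
Let $S$ be a restriction semigroup.
\begin{enumerate}
\item The functor $U$ restricts to equivalences $\widehat\cA(S)\to\cP(S)$ and $\widetilde\cA(S)\to\cP(S)$, with quasi-inverses $\widehat G$ and $\widetilde G$, respectively.
\item Regarded as functors into $\cA(S)$, $\widehat G$ is right adjoint to $U$ and $\widetilde G$ is left adjoint to $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The functor $U\widehat G=U\widetilde G$ is isomorphic to the identity by means of $\eta$. The composites in the other order are $\widehat F$ and $\widetilde F$, up to the natural identification $x\mapsto(x,p(x))$. These are the identity on the respective subcategories by Theorem \ref{th:reflect}(3).

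(2) For $\alpha$ in $\cA(S)$ and $\psi$ in $\cP(S)$, Proposition \ref{prop:full} and the isomorphism $\eta$ give natural bijections
\begin{align*}
\Hom(\alpha,\widehat G\psi)&\cong\Hom(U\alpha,U\widehat G\psi)\cong\Hom(U\alpha,\psi),\\
\Hom(\widetilde G\psi,\alpha)&\cong\Hom(U\widetilde G\psi,U\alpha)\cong\Hom(\psi,U\alpha).\qedhere
\end{align*}
\end{proof}

The versions of these theorems for surjective morphisms, also obtained in \cite{DKK}, involve the following condition on a morphism $f\colon\alpha\to\beta$:
\begin{enumerate}
\item[(M3)] $f(D_s(\alpha))=D_s(\beta)$ for all $s\in S$.
\end{enumerate}

\begin{corollary}
A morphism $f$ satisfies {\rm (M3)} if and only if $Uf$ is surjective. Theorems \ref{th:reflect} and \ref{th:equiv} remain true if one keeps only the surjective morphisms in $\cP(S)$, and only the morphisms satisfying {\rm (M3)} in $\cA(S)$, $\widehat\cA(S)$ and $\widetilde\cA(S)$.
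\end{corollary}

\begin{proof}
An exact arrow is determined by its label and its source. So (M3) says that every exact arrow of $\beta$ is the image of an exact arrow of $\alpha$, which by \eqref{eq:arrows} means that $Uf$ is surjective. Condition (M3) depends only on exact arrows, and surjectivity is unaffected by composition with the isomorphisms $\eta_\psi$ and their inverses. Hence all the functors, natural isomorphisms and bijections above restrict to the smaller categories.
\end{proof}

\end{document}
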